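\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=black]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\asdimB}{\operatorname{asdim}_{\mathrm B}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title[Commuting functions with unbounded fibers]
{Hyperfiniteness of Borel graphs generated by commuting functions with unbounded fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
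We prove that countably many commuting countable-to-1 Borel functions generate a hyperfinite graph whenever the growth of their fibers along forward orbits is eventually dominated by a fixed function, however fast. This was known for bounded-to-1 functions. We deduce that, with no growth assumption, the generated equivalence relation is hyperfinite if and only if it is Borel bounded, and that all Borel actions of countable (locally finite)-by-abelian groups are hyperfinite.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kechris, Solecki and Todorcevic \cite{KST}, Borel colorings of bounded degree graphs have been the usual first step in proofs of hyperfiniteness. They supply the markers used by Gao and Jackson \cite{GJ} for abelian groups and by Schneider and Seward \cite{SS} for locally nilpotent groups. They also underlie the theory of Borel asymptotic dimension of Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST}, which reaches polycyclic groups and the lamplighter group. These are partial answers to Weiss's question whether every Borel action of a countable amenable group is hyperfinite.

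This paper is about the analogous question for non-invertible maps. A family of commuting Borel functions $f_i:X\to X$ generates a graph $G$, which joins $x$ to $f_i(x)$ when these points differ. If the functions are countable-to-1, is $G$ hyperfinite? Dougherty, Jackson and Kechris \cite{DJK} proved this for one function. Wang \cite{W1} proved it for finitely many bounded-to-1 functions, by reduction to a theorem on the free part credited there to Naryshkin, Shinko, Weilacher and Yu; see also \cite{GHZ}. The strongest results for bounded-to-1 functions are now the following.

\begin{theorem}[Shinko, Weilacher, Yu, \cite{SWY}; J.~Wang, Yu, Zhu, \cite{WYZ}; see also \cite{W2}]\label{thm:known}
The graph generated by countably many commuting bounded-to-1 Borel functions is hyperfinite. The graph generated by $d$ such functions has Borel asymptotic dimension at most $d$.
\end{theorem}

Some assumption on the fibers is needed. Although the shift of $\N^2$ on $2^{\N^2}$ is hypersmooth \cite{Sch}, two commuting Borel functions with uncountable fibers can generate a relation that is not \cite{BILV,W3}. The authors of \cite{BILV} regard their results as evidence for a negative answer in the countable-to-1 case too.

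We replace boundedness of the fibers by an arbitrary bound on their growth. Let $f_1,\ldots,f_d$ be commuting countable-to-1 Borel functions. For $a\in\N^d$ put $\Phi_a=f_1^{a_1}\cdots f_d^{a_d}$ and $\abs a=\sum a_i$. A \emph{labeling} is a Borel map $\ell:X\to\N$ such that every $f_i$ is injective on every set $\ell^{-1}(n)$. Labelings always exist, by the Lusin--Novikov theorem. Put
\[
\ell_x(k)=\max\{\ell(\Phi_a(x)):\abs a\leq k\}.
\]
Write $\leq^*$ and $=^*$ for eventual domination and eventual equality in $\N^\N$. We call $f_1,\ldots,f_d$ \emph{controlled} if there are a labeling $\ell$ and a Borel map $x\mapsto\beta_x\in\N^\N$, constant on each component of $G$, such that
\[
\ell_x\leq^*\beta_x\qquad\text{for every }x\in X.
\]
A countable family is \emph{controlled} if its finite subfamilies are. Bounded-to-1 functions are the case where $\ell$ can be taken bounded. In general $\beta_x$ may grow at any rate, and the place where the domination starts may depend on $x$.

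The \emph{core} of $f_1,\ldots,f_d$ is the set
\[
C=\{x:\ \Phi_{a+c}(x)=\Phi_{b+c}(x)\Longrightarrow\Phi_a(x)=\Phi_b(x)\ \text{ for all }a,b,c\in\N^d\}.
\]
It contains the free part and meets every component.

\begin{theorem}\label{thm:dim}
Let $G$ be generated by a controlled family of $d$ commuting countable-to-1 Borel functions, with core $C$. Then $\asdimB(G\upharpoonright C)\leq d$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $G$ be generated by a controlled countable family of commuting countable-to-1 Borel functions. Then $G$ is hyperfinite.
\end{theorem}

Here are two cases that can be stated without labelings.

\begin{corollary}\label{cor:cases}
Commuting Borel functions $f_1,f_2,\ldots$ on $X$ generate a hyperfinite graph under either of the following assumptions.
\begin{enumerate}[label=(\roman*)]
\item For each $d$ there is $\beta\in\N^\N$ such that, in the graph generated by $f_1,\ldots,f_d$, every $x$ satisfies $\abs{B(x,k)}\leq\beta(k)$ for all sufficiently large $k$.
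\item $X$ is a $\sigma$-compact Polish space, and each $f_i$ is continuous and locally injective.
\end{enumerate}
\end{corollary}

Following Boykin and Jackson \cite{BJ}, a countable Borel equivalence relation $E$ on $X$ is \emph{Borel bounded} if for every Borel $\varphi:X\to\N^\N$ there is a Borel $\psi:X\to\N^\N$ with $\varphi(x)\leq^*\psi(x)$ for all $x$ and $\psi(x)=^*\psi(y)$ whenever $x\,E\,y$. The next statement has no growth assumption.

\begin{corollary}\label{cor:bounded}
The equivalence relation generated by countably many commuting countable-to-1 Borel functions is hyperfinite if and only if it is Borel bounded.
\end{corollary}

Unbounded fibers also make it possible to encode actions of many non-abelian groups.

\begin{corollary}\label{cor:groups}
Let $\Gamma$ be a countable group with a locally finite normal subgroup $N$ such that $\Gamma/N$ is virtually abelian. Then every Borel action of $\Gamma$, free or not, has a hyperfinite orbit equivalence relation.
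\end{corollary}

This answers Weiss's question for all countable wreath products $L\wr A$ with $L$ locally finite and $A$ abelian, for the Houghton groups, and for all countable virtually solvable linear groups in positive characteristic. We know of no earlier proof even for $(\Z/2\Z)\wr\Z^2$.

We do not settle the unrestricted problem. By Corollary \ref{cor:bounded}, it is equivalent to the following.

\begin{question}
Is every equivalence relation generated by countably many commuting countable-to-1 Borel functions Borel bounded?
\end{question}

Both restrictions in Theorem \ref{thm:dim} are needed. The shift on the infinite subsets of $\N$ is free and finite-to-1, and generates a forest of infinite Borel chromatic number \cite{KST}, hence of infinite Borel asymptotic dimension. Next, let two functions act on the finite subsets of $\N$ by deleting the least and the greatest element, both fixing $\varnothing$. They commute, and they are controlled because forward orbits are finite. Given a finite coloring and any $k$, Ramsey's theorem yields an infinite set whose $k$-subsets have one color. Its successive blocks of $k$ consecutive elements are at distance $2$, while disjoint blocks are at distance $2k$. So the whole graph has infinite asymptotic dimension.

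\textbf{Relation to earlier work.} The main new step is Proposition \ref{prop:key}, which colors certain graphs with a number of colors independent of their degree. Its proof combines four known tools: the color reduction of Cole and Vishkin \cite{CV}, the blockwise use of the Lov\'asz local lemma from \cite{FG,BW}, ball carving (see \cite{LS}, and \cite{BY} in the Borel setting), and Minty's potential argument \cite{Minty}. Treating a sparse leftover set in a second phase is an idea of Beck \cite{Beck}. The core and the use of R\'edei's theorem come from \cite{W1,SWY}, and the retraction onto the core from \cite{SWY}. The passage from colorings to dimension uses the forward simulation of local rules in \cite{SWY,W1}; related criteria appear in \cite{GHZ,Sch}. Theorem \ref{thm:union} is a variant of the union theorem of \cite{CJMST}.

Section 2 collects notation and background. Section 3 contains the coloring theorem. We prove Theorem \ref{thm:dim} in Section 4, Theorem \ref{thm:main} in Section 5, and the corollaries in Section 6.

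\section{Preliminaries}

All spaces are standard Borel, and $[q]=\{1,\ldots,q\}$. We use the Lusin--Novikov theorem without comment to see that countable-to-1 images, and sets defined by quantifying over countable equivalence classes, are Borel. By \cite{KST}, a locally finite Borel graph has a Borel proper $\N$-coloring and a Borel maximal independent set, and finitely many colors suffice if the degree is bounded.

A countable Borel equivalence relation is \emph{hyperfinite} if it is an increasing union of a sequence of finite Borel equivalence relations. A graph is called hyperfinite when the relation of lying in the same component is. Hyperfiniteness passes to restrictions to Borel sets.

\begin{theorem}\label{thm:facts}
Let $E$ be a countable Borel equivalence relation.
\begin{enumerate}[label=(\roman*)]
\item (\cite[Theorem 5.1]{DJK}) If $E$ is an increasing union of a sequence of smooth Borel equivalence relations, then $E$ is hyperfinite.
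\item (\cite[Proposition 1.3]{JKL}) If $F\subseteq E$ is hyperfinite and each $E$-class contains finitely many $F$-classes, then $E$ is hyperfinite.
\item (\cite{BJ}) If $E$ is hyperfinite, then it is Borel bounded. If $E$ is Borel bounded and is an increasing union of a sequence of hyperfinite relations, then it is hyperfinite.
\end{enumerate}
\end{theorem}

By a \emph{Borel pseudometric} we mean a Borel pseudometric $\sigma:X^2\to[0,\infty]$ for which $E_\sigma=\{(x,y):\sigma(x,y)<\infty\}$ has countable classes. Balls $B(x,r)$ are closed and may be infinite, and $B(W,r)=\bigcup_{x\in W}B(x,r)$. An \emph{$r$-chain} is a finite sequence whose consecutive terms are at distance at most $r$. A coloring of $Y\subseteq X$ \emph{works at scale $r$} if the monochromatic $r$-chains in $Y$ have uniformly bounded diameter. As in \cite{CJMST}, $\asdimB(Y,\sigma)\leq n$ means that for every $r$ some Borel coloring of $Y$ with $n+1$ colors works at scale $r$. For a graph we use the path metric. A set $W$ \emph{cuts} a set $B$ if $B$ meets both $W$ and its complement.

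\begin{lemma}\label{lem:basic}
Let $U,W\subseteq X$ be Borel, with $\asdimB(U,\sigma)\leq n$.
\begin{enumerate}[label=(\roman*)]
\item If $W$ has a Borel $(n+1)$-coloring that works at scale $r$, then so does $U\cup W$. In particular, the bound $\asdimB\leq n$ is preserved by finite unions.
\item If there is a Borel map $p:W\to U$ with $\sigma(x,p(x))$ bounded, then $\asdimB(W,\sigma)\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S$ be the diameter bound for $W$. Keep the given coloring on $W\setminus U$, and use on $U$ a coloring that works at scale $S+2r$, with bound $S'$. In a monochromatic $r$-chain, each run of terms outside $U$ has diameter at most $S$. So the terms in $U$ form an $(S+2r)$-chain, and the whole chain has diameter at most $S'+2S+2r$.

(ii) If $\sigma(x,p(x))\leq K$, compose $p$ with a coloring that works at scale $r+2K$.
\end{proof}

Now fix commuting countable-to-1 Borel functions $f_1,\ldots,f_d$ on $X$. Let $\rho$ be the path metric of their graph, $\mathbf 1=(1,\ldots,1)$ and $T=\Phi_{\mathbf 1}$. A set is \emph{forward invariant} if each $f_i$ maps it into itself.

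\begin{lemma}[{\cite[Lemmas 4.1, 4.3 and 4.4]{W1}}]\label{lem:future}
We have $\rho(x,y)=\min\{\abs a+\abs b:\Phi_a(x)=\Phi_b(y)\}$. The set
\[
\Lambda(x)=\{a-b:a,b\in\N^d,\ \Phi_a(x)=\Phi_b(x)\}
\]
is a subgroup of $\Z^d$ and depends only on the component of $x$.
\end{lemma}

This lemma uses only commutativity. It shows that each $\Phi_a$ is 1-Lipschitz, and that the path metric of a forward invariant set is the restriction of $\rho$. Applying $\Phi_{k\mathbf 1-b}$ to $\Phi_a(x)=\Phi_b(y)$, we also get, for $k\in\N$,
\begin{equation}\label{eq:push}
\rho(x,y)\leq k\quad\Longrightarrow\quad T^k(y)=\Phi_u(x)\text{ for some }u\text{ with }\abs u\leq(d+1)k.
\end{equation}

For a subgroup $H\leq\Z^d$, consider the forward invariant Borel set
\[
Z_H=\{x:\Phi_a(x)=\Phi_b(x)\text{ for all }a,b\in\N^d\text{ with }a-b\in H\}.
\]

\begin{lemma}\label{lem:redei}
Let $H\leq\Z^d$, $a,b\in\N^d$ and $H'=H+\Z(a-b)$. There is $k$ such that $T^k(x)\in Z_{H'}$ whenever $x\in Z_H$ and $\Phi_a(x)=\Phi_b(x)$.
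\end{lemma}

\begin{proof}
By R\'edei's theorem (see \cite{Grillet}), every congruence on $\N^d$ is finitely generated. Fix finitely many pairs $(u,v)$ generating congruence modulo $H'$. For any $y$, the relation $\Phi_u(y)=\Phi_v(y)$ is a congruence, so it suffices to verify it for these pairs at $y=T^k(x)$.

Order each pair so that $u-v-n(a-b)\in H$ for some $n\geq0$. Take $k$ so large that, for each pair, the vectors $w_t=k\mathbf 1+v+t(a-b)$, $0\leq t\leq n$, are coordinatewise at least $b$. Applying $\Phi_{w_t-b}$ to $\Phi_b(x)=\Phi_a(x)$ gives $\Phi_{w_t}(x)=\Phi_{w_{t+1}}(x)$ for $t<n$. Since $w_n-(k\mathbf 1+u)\in H$ and $x\in Z_H$, we obtain $\Phi_{k\mathbf 1+v}(x)=\Phi_{w_n}(x)=\Phi_{k\mathbf 1+u}(x)$.
\end{proof}

\begin{lemma}[see \cite{W1,SWY}]\label{lem:core}
The core is $C=\{x:x\in Z_{\Lambda(x)}\}$. It is Borel and forward invariant, and for every $x$ there is $k$ with $T^k(x)\in C$.
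\end{lemma}

\begin{proof}
Clearly $x\in Z_{\Lambda(x)}$ implies $x\in C$. Conversely, let $x\in C$ and $a-b=a'-b'$ with $\Phi_{a'}(x)=\Phi_{b'}(x)$. Then $\Phi_{a+b'}(x)=\Phi_{b+a'}(x)=\Phi_{b+b'}(x)$, so $\Phi_a(x)=\Phi_b(x)$. This proves the formula, which gives Borelness and forward invariance. For the last claim, choose finitely many equations $\Phi_{a}(x)=\Phi_{b}(x)$ whose differences $a-b$ generate $\Lambda(x)$. They persist along the forward orbit, so we can apply Lemma \ref{lem:redei} to each in turn, starting from $Z_{\{0\}}=X$.
\end{proof}

\section{A coloring theorem}

\begin{theorem}\label{thm:sep}
Let $f_1,\ldots,f_d$ be a controlled family whose core is all of $X$. For any $a,b\in\N^d$ there is a Borel map $c:X\to[448]$ such that
\[
\Phi_a(x)\neq\Phi_b(x)\quad\Longrightarrow\quad c(\Phi_a(x))\neq c(\Phi_b(x)).
\]
\end{theorem}

We will cut $X$ into thick layers, on each of which the problem reduces to coloring a graph of bounded degree. The degrees can tend to infinity from layer to layer, so we need a number of colors that does not depend on them.

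\begin{proposition}\label{prop:key}
Let $g,h$ be commuting countable-to-1 Borel functions on $X$, and let $V\subseteq X$ be Borel. Suppose that
\begin{enumerate}[label=(\roman*)]
\item for all $x$ and $n$, the points $g^{n-i}h^i(x)$, $0\leq i\leq n$, are distinct;
\item for all $i,j$ and every component $K$ of the graph generated by $g,h$, the map $g^ih^j$ is bounded-to-1 on $V\cap K$.
\end{enumerate}
Let $D$ be the digraph on $V$ with an arc $u\to v$ when $h(u)=g(v)$. Then $D$ has a Borel proper coloring with $224$ colors.
\end{proposition}

The proof needs three lemmas. The first uses the Lov\'asz local lemma \cite[Corollary 5.1.2]{AS} in this form: finitely many events can be avoided simultaneously if each has probability at most $1/(3m)$ and is mutually independent of all but at most $m-1$ of the others.

\begin{lemma}[Blockwise local lemma]\label{lem:lll}
Let $V,W$ be standard Borel spaces, and let $F$ be a finite Borel equivalence relation on $W$. For $x\in V$, let a nonempty finite set $W_x\subseteq W$ and a set $A_x\subseteq[q]^{W_x}$ be given in a Borel way. Suppose that, for every $x$,
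\begin{enumerate}[label=(\roman*)]
\item $W_x$ meets $W_y$ for at most $m$ points $y$, counting $x$;
\item $W_x$ meets at most $s$ classes of $F$;
\item $A_x$ has probability less than $(3m)^{-s}$ under the uniform measure.
\end{enumerate}
Then there is a Borel $c:W\to[q]$ with $c\upharpoonright W_x\notin A_x$ for all $x$.
\end{lemma}

\begin{proof}
Join two $F$-classes if some $W_x$ meets both. This is a locally finite Borel graph on $W/F$, so it has a Borel proper $\N$-coloring. At stage $t$ we define $c$ on the classes of color $t$. Let $j(x)$ count the classes meeting $W_x$ on which $c$ is already defined. We maintain
\[
\Pr(A_x\mid\text{the values defined so far})<(3m)^{j(x)-s},
\]
which holds initially by (iii).

Let $K$ be a class of color $t$. Finitely many sets $W_x$ meet $K$, and they meet no other class of color $t$. For such $x$, let $A'_x$ be the event that a random coloring of $K$ makes the conditional probability of $A_x$ at least $(3m)^{j(x)+1-s}$. By Markov's inequality, $\Pr(A'_x)<1/(3m)$. The event $A'_x$ depends only on the values on $K\cap W_x$. By (i) and the local lemma, some coloring of $K$ avoids every $A'_x$. We take the lexicographically least one with respect to a fixed Borel linear order on $W$.

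After finitely many stages $c$ is defined on all of $W_x$. The conditional probability of $A_x$ is then $0$ or $1$, and it is less than $1$ by (ii).
\end{proof}

\begin{lemma}[Ball carving]\label{lem:carve}
There is an absolute constant $L_0$ with the following property. Let $L\geq L_0$ be an integer, and let $Y$ be a Borel set of vertices in a bounded degree Borel graph, with $\abs{Y\cap B(x,2L)}\leq L^4$ for all $x$. Then $Y$ can be partitioned into five Borel sets, each inducing a subgraph with finite components.
\end{lemma}

\begin{proof}
Put $\lambda=\lfloor L/5\rfloor$ and $\varepsilon=L^{-9/10}$. Choose $L_0$ so that $(1+\varepsilon)^\lambda>L^4$ for all $L\geq L_0$. Fix a finite Borel coloring in which distinct vertices of the same color are more than $2\lambda+1$ apart.

Let $Y_0=Y$. Given $Y_j\subseteq Y$, start with $R=Y_j$ and go through the colors in order. For each $y\in R$ of the current color, take the least $t<\lambda$ with
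\[
\abs{R\cap B(y,t+1)}\leq(1+\varepsilon)\abs{R\cap B(y,t)}.
\]
It exists, since otherwise $\abs{R\cap B(y,\lambda)}>L^4$. Call $R\cap B(y,t)$ a \emph{cluster} and the rest of $R\cap B(y,t+1)$ its \emph{shell}, and delete both from $R$. At the end $R$ is empty. Let $Y_{j+1}$ be the union of the shells. Distinct clusters are disjoint and non-adjacent, so $Y_j\setminus Y_{j+1}$ induces finite components.

If a shell meets $B(x,r)$, then its cluster lies in $B(x,r+2\lambda)$. Hence
\[
\abs{Y_{j+1}\cap B(x,r)}\leq\varepsilon\abs{Y_j\cap B(x,r+2\lambda)}.
\]
Five applications give $\abs{Y_5\cap\{x\}}\leq\varepsilon^5L^4<1$ for all $x$, so $Y_5=\varnothing$.
\end{proof}

\begin{lemma}[Color reduction]\label{lem:cv}
For every $q$ there is $k=k(q)$ with the following property. If $g,h$ are commuting Borel functions and $c:X\to[q]$ is Borel, then there is a Borel $c':X\to[16]$ such that
\[
h(u)=g(v)\ \text{ and }\ c(g^k(u))\neq c(g^k(v))\quad\Longrightarrow\quad c'(u)\neq c'(v).
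\]
\end{lemma}

\begin{proof}
We show by induction on $n\geq4$ that $k=n-4$ works for $q\leq2^n$. For $n=4$ take $c'=c$. For $n\geq5$, regard the colors as binary strings of length $n$. Put $c_1(y)=*$ if $c(g(y))=c(h(y))$. Otherwise put $c_1(y)=(p,c(g(y))_p)$, where $p$ is the first position at which the two strings differ. Then $c_1$ takes at most $2n+1\leq2^{n-1}$ values.

Suppose $h(u)=g(v)$ and $c(g(u))\neq c(g(v))$. Then $c_1(u)=(p,c(g(u))_p)$ with $c(g(u))_p\neq c(g(v))_p$, so $c_1(u)\neq c_1(v)$. The equation $h(u)=g(v)$ is preserved when $g^{k-1}$ is applied to $u$ and $v$. Therefore the coloring $c'$ given by the induction hypothesis for $c_1$ and $k-1$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By (ii), the total degree of $D$ is bounded on each $V\cap K$. Splitting $X$ into countably many invariant Borel sets, we may assume it is at most $\Delta$ everywhere, where $\Delta\geq2$. Put
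\[
q=\Delta^8,\qquad k=k(q),\qquad\pi=g^k.
\]
After a second such splitting, $\pi$ is at most $N$-to-1 on $V$ for some $N\geq1$. Fix an integer $L\geq\max\{L_0,900N\}$. Balls and walks in this proof are taken in the undirected graph underlying $D$, so $\abs{B(x,R)}\leq\Delta^{R+1}$.

By (i), $D$ has no loops and no pairs of opposite arcs. If a walk from $x$ to $y$ follows $i$ arcs forward and $j$ arcs backward, call $t=i-j$ its \emph{rise}. Induction on the length gives $h^ig^j(x)=g^ih^j(y)$. Hence, for $R\geq i+j$,
\begin{equation}\label{eq:rise}
(gh)^R(y)=g^{R-t}h^{R+t}(x).
\end{equation}
This has two consequences. First, $(gh)^R$ takes at most $2R+1$ values on $B(x,R)$. Second, if $t\neq0$ then $\pi(x)\neq\pi(y)$, by (i) applied at $\pi(x)$. In particular closed walks have rise $0$, so $D$ is bipartite.

Call a walk \emph{steep} if it has length $2L$ and rise at least $L$. Its initial segments have every rise from $0$ to $L$, so $\pi$ takes at least $L+1$ values on it. Given a coloring $c$ of $W=\pi(V)$, call a steep walk \emph{bad} if $c\circ\pi$ is constant on it.

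\smallskip
\emph{Step 1: a coloring with few bad walks.} For $x\in V$ let $W_x=\pi(B(x,4L))$. Let $A_x\subseteq[q]^{W_x}$ be the event that $B(x,4L)$ contains $100L$ bad walks with pairwise disjoint $\pi$-images. The ball contains at most $\Delta^{6L+1}$ steep walks. Each is bad with probability at most $q^{-L}$, and these events are independent for walks with pairwise disjoint images. Thus
\[
\Pr(A_x)\leq\bigl(\Delta^{6L+1}\Delta^{-8L}\bigr)^{100L}\leq\Delta^{-100L^2}.
\]
The set $W_x$ meets $W_y$ for at most $m=N\Delta^{8L+2}$ points $y$, and $3m\leq\Delta^{9L}$ by the choice of $L$. Let $F$ be the relation on $W$ of having the same image under $(gh)^{4L}$. Its classes are finite by (ii). By \eqref{eq:rise}, $W_x$ meets at most $s=8L+1\leq9L$ of them. Since $(3m)^s\leq\Delta^{81L^2}$, Lemma \ref{lem:lll} gives a Borel $c:W\to[q]$ avoiding every $A_x$. Extend $c$ to $X$ by a constant.

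\smallskip
\emph{Step 2: removing the bad walks.} The intersection graph of the bad walks has bounded degree. So there is a Borel maximal family $\mathcal M$ of pairwise vertex-disjoint bad walks. Let $Y$ be the set of their vertices.

A member of $\mathcal M$ that meets $B(x,2L)$ lies in $B(x,4L)$. Its $\pi$-image meets the $\pi$-images of at most $(2L+1)N$ members, counting itself. If $100L(2L+1)N$ members met $B(x,2L)$, we could greedily select $100L$ of them with pairwise disjoint images, contrary to Step 1. Therefore
\[
\abs{Y\cap B(x,2L)}\leq100L(2L+1)^2N\leq900NL^3\leq L^4.
\]
Apply Lemma \ref{lem:carve}. Each of the five sets induces a bipartite graph with finite components, which has a Borel proper 2-coloring. So $D\upharpoonright Y$ has a Borel proper 10-coloring.

\smallskip
\emph{Step 3: a potential on the rest.} Let $D'$ consist of the arcs $u\to v$ with $u,v\in V\setminus Y$ and $c(\pi(u))=c(\pi(v))$. By maximality of $\mathcal M$, there is no steep walk in $D'$. For $v\in V\setminus Y$ define
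\[
\Psi(v)=\sup\{2\cdot\operatorname{rise}(w)-\operatorname{length}(w):w\text{ is a walk in }D'\text{ ending at }v\}.
\]
Split a walk into blocks of length $2L$ and a shorter remainder. Each block contributes a negative amount, so $\Psi(v)$ is an integer between $0$ and $2L$. If $u\to v$ is an arc of $D'$, appending it to a walk in either direction shows that $\Psi(v)\geq\Psi(u)+1$ and $\Psi(u)\geq\Psi(v)-3$. Thus $\Psi\bmod4$ is a Borel proper coloring of $D'$.

\smallskip
Let $c'':V\to[14]$ combine the colorings of Steps 2 and 3, with disjoint sets of colors. It separates the ends of every arc $u\to v$ of $D$ with $c(\pi(u))=c(\pi(v))$. The 16-coloring $c'$ of Lemma \ref{lem:cv} separates the ends of every other arc. So $(c',c'')$ is a proper coloring with $16\cdot14=224$ colors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Put $g=\Phi_a$ and $h=\Phi_b$. The order $p\in\{1,2,\ldots,\infty\}$ of $a-b$ in $\Z^d/\Lambda(x)$ is a Borel function of $x$ that is constant on components. So we may assume it is constant. By Lemma \ref{lem:core},
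\[
g^{n-i}h^i(x)=g^{n-j}h^j(x)\quad\Longleftrightarrow\quad(i-j)(a-b)\in\Lambda(x).
\]

If $p=1$, there is nothing to prove. If $2\leq p<\infty$, let $\iota(y)$ be the index $i<p$ for which $g^{p-i}h^i(y)$ is least in a fixed Borel linear order. Then $\iota(g(x))\equiv\iota(h(x))+1\pmod p$, and we compose $\iota$ with a proper 3-coloring of the cycle $\Z/p\Z$.

Now let $p=\infty$, so that Proposition \ref{prop:key}(i) holds. Take $\ell$ and $\beta_x$ witnessing that the family is controlled. We may assume each $\beta_x$ is nondecreasing. Define
\[
X_k=\bigl\{x:\ell(\Phi_uT^k(x))\leq\beta_x(\abs u+(d+1)k)\text{ for all }u\in\N^d\bigr\}.
\]
If $\ell_x(n)\leq\beta_x(n)$ for all $n\geq k$, then $x\in X_k$. So these Borel sets cover $X$. If $\rho(x,y)\leq1$, then \eqref{eq:push} gives $T^{k+1}(y)=\Phi_wT^k(x)$ with $\abs w\leq d+1$, and so $x\in X_k$ implies $y\in X_{k+1}$. Hence the $X_k$ increase, and $\kappa(x)=\min\{k:x\in X_k\}$ is 1-Lipschitz.

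Let $V_k=T^k(X_k)$. A point $y$ is determined by $\Phi_u(y)$ together with the labels along a fixed sequence of $\abs u$ forward steps from $y$ to $\Phi_u(y)$. For $y\in V_k$ these labels are at most $\beta_y(\abs u+(d+1)k)$. Thus $V_k$ satisfies Proposition \ref{prop:key}(ii). Let $c_k:V_k\to[224]$ be the resulting coloring.

Put $s=\abs a+\abs b$ and $j(y)=\lceil\kappa(y)/s\rceil$, so that $y\in X_{sj(y)}$, and define
\[
c(y)=\Bigl(j(y)\bmod2,\ c_{sj(y)}\bigl(T^{sj(y)}(y)\bigr)\Bigr).
\]
Since $\rho(g(x),h(x))\leq s$, the numbers $j(g(x))$ and $j(h(x))$ differ by at most $1$. If they differ, the first coordinate separates $g(x)$ from $h(x)$. If both equal $j$, then $T^{sj}g(x)\to T^{sj}h(x)$ is an arc of the digraph on $V_{sj}$, and the second coordinate separates them.
\end{proof}

\section{Proof of Theorem \ref{thm:dim}}

The next proposition turns colorings into a dimension bound without any assumption on the size of the fibers. For bounded-to-1 functions its hypothesis holds by \cite{KST}, and its conclusion is due to \cite{WYZ}.

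\begin{proposition}\label{prop:dim}
Let $f_1,\ldots,f_d$ be commuting countable-to-1 Borel functions. Suppose that for all $a,b\in\N^d$ there is a finite-valued Borel map $c$ with $c(\Phi_a(x))\neq c(\Phi_b(x))$ whenever $\Phi_a(x)\neq\Phi_b(x)$. Then, for every $H\leq\Z^d$,
\[
\asdimB(Z_H,\rho)\leq\rank(\Z^d/H).
\]
\end{proposition}

We first construct a local rule on an abelian group, using cubes with separated faces in the manner of \cite{GJ}. Let $A$ be the direct sum of $\Z^n$ and a finite abelian group. For $u\in A$, let $u_1,\ldots,u_n$ be its coordinates in $\Z^n$, and put $\norm u=\max_i\abs{u_i}$, which is $0$ if $n=0$. Distances in $A$ refer to $\norm\cdot$. The sets $A_t=\{u:\norm u\leq t\}$ are finite. A coloring of a subset of $A$ is \emph{$R$-separating} if distinct points at distance at most $R$ have different colors.

\begin{lemma}\label{lem:rule}
For every integer $r\geq1$ there is $R$ such that, for every $q$, there are $L$ and a map $\mathcal R:[q]^{A_L}\to\{0,\ldots,n\}$ with the following property. If $\Omega\subseteq A$ and $\kappa:\Omega\to[q]$ is $R$-separating, then for the coloring
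\[
\chi(u)=\mathcal R\bigl((\kappa(u+v))_{v\in A_L}\bigr)\qquad\text{of }\{u:u+A_L\subseteq\Omega\},
\]
every monochromatic $r$-chain has diameter at most $R$.
\end{lemma}

\begin{proof}
Put $s=(n+1)r$, $K=10^n\cdot4n(4s+1)+2s$ and $R=5K$. The \emph{walls} of a cube $z+A_t$ in direction $i$ are the two numbers $z_i\pm(t+\frac12)$.

Go through the $\kappa$-colors in order. A point $z\in\Omega$ of the current color becomes a \emph{center} if no earlier center is within distance $K$. It then receives the cube $z+A_t$, where $t\in\{K,\ldots,2K\}$ is least such that, in every direction, the new walls are more than $2s$ from the walls of the earlier cubes with centers within $5K$ of $z$. Centers are more than $K$ apart, so there are at most $10^n$ such cubes. Each excludes at most $4n(4s+1)$ values of $t$, so $t$ exists.

The cubes cover $\Omega$, and cubes created at the same stage are disjoint. For $u\in\Omega$, let $z(u)$ be the center of the earliest cube containing $u$.

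Let $B=u+A_s\subseteq\Omega$. A cube that cuts $B$ has, in some direction $i$, a wall within $s$ of $u_i$. Two cubes meeting $B$ have centers within $4K+2s\leq5K$. So they were created at different stages, and their walls in any one direction are more than $2s$ apart. Hence at most $n$ cubes cut $B$. Every value of $z$ on $B$ is the center of one of these, or of the earliest cube containing all of $B$. Thus $z$ takes at most $n+1$ values on $B$.

The nonempty sets $N_i(u)=z(u+A_{ir})$, $0\leq i\leq n+1$, increase and have size at most $n+1$. Let $\chi(u)$ be the least $i\leq n$ with $N_i(u)=N_{i+1}(u)$. If $\chi(u)=\chi(u')=i$ and $\norm{u-u'}\leq r$, then $N_i(u)\subseteq N_{i+1}(u')=N_i(u')$, and symmetrically. So $N_i$ is constant along an $r$-chain of color $i$. The chain therefore stays within $2K+s$ of one center, and its diameter is at most $R$.

By induction on $j$, whether a point of color $j$ is a center, and which cube it receives, depend only on $\kappa$ within distance $5Kj$. Hence $\chi(u)$ is determined by $\kappa$ on $u+A_L$, where $L=5K(q+1)$. The construction commutes with translations, so it is given by a map $\mathcal R$ as stated.
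\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
The subgroups of $\Z^d$ satisfy the ascending chain condition. So we may assume the result for all subgroups properly containing $H$.

Let $A=\Z^d/H$ have rank $n$, and fix $\norm\cdot$ as above. Write $\bar a$ for the image of $a$ in $A$, let $P$ be the image of $\N^d$, and put $\tau=\bar{\mathbf 1}$. The monoid $P$ acts on $Z_H$ by $\bar a\cdot x=\Phi_a(x)$. Any finite subset of $A$ is moved into $P$ by adding a large multiple of $\tau$.

Fix $r$. Choose an integer $r'\geq1$ with $\norm{\bar a-\bar b}\leq r'$ whenever $\abs a+\abs b\leq r$, and let $R$ be given by Lemma \ref{lem:rule} for $r'$. Choose $k_0$ with $k_0\tau+A_R\subseteq P$. A finite product of the colorings in the hypothesis is a Borel map $c:Z_H\to[q]$ which, for all $y\in Z_H$ and $v\in A_R$, separates $k_0\tau\cdot y$ from $(k_0\tau+v)\cdot y$ whenever these points differ. Take $L$ and $\mathcal R$ for this $q$. Put $\Omega=A_{L+R+r'}$, and choose $k$ with $k\tau+\Omega\subseteq P$. For $x\in Z_H$ and $v\in\Omega$, let
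\[
\varphi_x(v)=((2k+k_0)\tau+v)\cdot x,\qquad\kappa_x(v)=c(\varphi_x(v)).
\]
Let $W$ be the set of $x\in Z_H$ for which $\varphi_x$ is injective, and let $U=Z_H\setminus W$.

The set $U$ is a finite union of sets $\{x\in Z_H:\Phi_a(x)=\Phi_b(x)\}$ with $a-b\notin H$. By Lemma \ref{lem:redei}, a fixed power of $T$ maps each of these into some $Z_{H'}$ with $H'\supsetneq H$. The induction hypothesis and Lemma \ref{lem:basic} give $\asdimB(U,\rho)\leq n$. By Lemma \ref{lem:basic}(i), it remains to show that the Borel coloring
\[
\chi(x)=\mathcal R(\kappa_x\upharpoonright A_L)
\]
of $W$ works at scale $r$. Note that $\kappa_x$ is $R$-separating for $x\in W$, by the property of $c$ at the points $y=(2k\tau+v)\cdot x$.

Let $x_0,\ldots,x_m$ be a monochromatic $r$-chain in $W$. Choose $a_j,b_j$ with $\abs{a_j}+\abs{b_j}\leq r$ and $\bar a_j\cdot x_j=\bar b_j\cdot x_{j+1}$. Put $w_0=0$ and $w_{j+1}=w_j+\bar a_j-\bar b_j$. We prove by induction on $j$ that
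\begin{equation}\label{eq:chain}
(k\tau-w_j)\cdot x_j=k\tau\cdot x_0,\qquad
\kappa_{x_j}(v)=\kappa_{x_0}(w_j+v)\ \text{ for }v\in A_L,\qquad
\norm{w_j}\leq R.
\end{equation}
This is clear for $j=0$. Assume it up to $j$. Then $\norm{w_j+\bar a_j}$ and $\norm{w_{j+1}}$ are at most $R+r'$. Applying $k\tau-w_j-\bar a_j\in P$ to $\bar a_j\cdot x_j=\bar b_j\cdot x_{j+1}$ gives the first equation for $j+1$. For $v\in A_L$ we have $w_{j+1}+v\in\Omega$, and applying $(k+k_0)\tau+w_{j+1}+v\in P$ to the first equation gives the second. Thus $w_0,\ldots,w_{j+1}$ is a monochromatic $r'$-chain for the coloring that Lemma \ref{lem:rule} derives from $\kappa_{x_0}$. Hence $\norm{w_{j+1}}\leq R$.

In \eqref{eq:chain}, the elements $k\tau-w_j$ lie in the fixed finite set $k\tau+A_R\subseteq P$. So $\rho(x_0,x_j)$ is bounded independently of the chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
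The core $C$ is forward invariant. The restrictions of the $f_i$ to $C$ form a controlled family whose core is all of $C$. By Theorem \ref{thm:sep}, Proposition \ref{prop:dim} applies to this family, and we take $H=\{0\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The union theorem of \cite{CJMST} concerns metrics with finite balls. Our balls may be infinite, so we include a proof of the version we need. It is modeled on the constructions in \cite{GJ,CJMST}.

\begin{theorem}\label{thm:union}
Let $\sigma_1\geq\sigma_2\geq\cdots$ be Borel pseudometrics on $X$, each of finite Borel asymptotic dimension. There are Borel equivalence relations $F_n$ such that the classes of $F_n$ have uniformly bounded $\sigma_n$-diameter, and every pair in $\bigcup_kE_{\sigma_k}$ belongs to $F_n$ for all large $n$.
\end{theorem}

A sequence of sets has \emph{order at most $c$ at scale $r$} if each ball of radius $r$ is cut by at most $c$ of its terms.

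\begin{lemma}\label{lem:order}
Let $\asdimB(X,\sigma)<m$, $r>0$ and $c\geq1$. There are $R$ and an operation which turns every finite sequence $W_1,\ldots,W_t$ of Borel sets of order at most $c$ at scale $R$ into a sequence $W'_1,\ldots,W'_t$ of Borel sets of order at most $m$ at scale $r$. Moreover, $W_n\subseteq W'_n\subseteq B(W_n,R)$, and $W'_n$ depends only on $W_1,\ldots,W_n$.
\end{lemma}

\begin{proof}
We first define, for $j\geq1$ and $i<m$, Borel equivalence relations $Q^i_j$ whose classes have diameter at most some $S_j<\infty$, and Borel colorings $\chi_j:X\to\{0,\ldots,m-1\}$. Let $Q^i_1$ be equality. Given $S_j$, let $\chi_j$ work at scale $3S_j+4r$. Let $Q^i_{j+1}$ be generated by $Q^i_j$ and the pairs $(x,y)$ with $\chi_j(x)=i$ and $\sigma(x,y)\leq S_j+2r$. In a path of generating pairs, the first coordinates of the successive new pairs form a $(3S_j+4r)$-chain of color $i$. So a bound $S_{j+1}$ exists.

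Put $S=\max_{j\leq c}S_j$, and let $P_j(x)$ be the $Q_j^{\chi_j(x)}$-class of $x$. Suppose an $r$-ball $B$ meets $P_j(x)$, where $\chi_j(x)=i$. Then $B$ lies in one $Q^i_{j+1}$-class. So it is not cut by any $P_{j'}(x')$ with $j'>j$ and $\chi_{j'}(x')=i$. Therefore
\begin{equation}\label{eq:few}
\text{for each $r$-ball $B$, there are at most $m$ indices $j$ such that some $P_j(x)$ cuts $B$.}
\end{equation}

Let $R=(c+1)(2S+2r)$, and let $W_1,\ldots,W_t$ be given. Put $\partial W_n=\{x\in W_n:B(x,2r)\not\subseteq W_n\}$. For $x\in\partial W_n$, let $j(n,x)$ be the greatest length of a sequence $(n_1,x_1),\ldots,(n_j,x_j)=(n,x)$ with
\[
n_1<\cdots<n_j,\qquad x_i\in\partial W_{n_i},\qquad\sigma(x_i,x_{i+1})\leq2S+2r.
\]
A sequence of length $c+1$ would give $c+1$ terms cutting $B(x,R)$, so $j(n,x)\leq c$. Define
\[
W'_n=W_n\cup\bigcup_{x\in\partial W_n}P_{j(n,x)}(x).
\]
Only the bound on the order needs proof. Suppose $W'_n$ cuts an $r$-ball $B$. Then $B\cap W_n\subseteq\partial W_n$, so $P_{j(n,x_n)}(x_n)$ cuts $B$ for some $x_n\in\partial W_n$. If this happens for $n<n'$, then $\sigma(x_n,x_{n'})\leq2S+2r$, and hence $j(n,x_n)<j(n',x_{n'})$. By \eqref{eq:few}, it happens for at most $m$ values of $n$.
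\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:union}]
Write $B_k$ for $\sigma_k$-balls, and fix integers $m_k>\asdimB(X,\sigma_k)$. Put $s_0=0$. Recursively, let $r_k=s_{k-1}+k$, let $R_k$ and the \emph{$k$th operation} be given by Lemma \ref{lem:order} for $\sigma_k$, $m_k$, $r_k$ and $c=m_k+m_{k+1}$, and let $s_k=s_{k-1}+R_k$. Let $V_{n,i}$, $i<m_n$, be the color classes of a Borel coloring that works for $\sigma_n$ at scale $2s_n+n$.

We define sets $W^k_{n,i}$ for $1\leq k\leq n+1$ and $i<m_n$. At stage $n$, put $W^{n+1}_{n,i}=V_{n,i}$. Then, for $k=n,n-1,\ldots,1$, apply the $k$th operation to the lexicographically ordered sequence
\[
(W^{k+1}_{n',i}:k\leq n'\leq n,\ i<m_{n'}),
\]
and call the output $(W^k_{n',i})$. The input consists of the $m_k$ sets $V_{k,i}$ followed, if $k<n$, by an output of the $(k+1)$st operation. Since $B_k(x,R_k)\subseteq B_{k+1}(x,r_{k+1})$, it has order at most $m_k+m_{k+1}$ at scale $R_k$, as required. By the last clause of Lemma \ref{lem:order}, the sets defined at earlier stages are unchanged.

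Put $U_{n,i}=W^1_{n,i}$. Since the pseudometrics decrease, for $k\leq n$ we have
\[
W^k_{n,i}\subseteq U_{n,i}\subseteq B_k(W^k_{n,i},s_{k-1}),
\qquad
V_{n,i}\subseteq U_{n,i}\subseteq B_n(V_{n,i},s_n).
\]
By the second pair of inclusions, the coloring $\chi_n(x)=\min\{i:x\in U_{n,i}\}$ is defined everywhere and works for $\sigma_n$ at scale $n$. Let $F_n$ relate two points when a $\chi_n$-monochromatic $n$-chain for $\sigma_n$ joins them. Its classes are uniformly bounded.

Given $(x,y)\in\bigcup_kE_{\sigma_k}$, choose $k$ with $\sigma_k(x,y)\leq k$. If $n\geq k$ and $U_{n,i}$ cuts $\{x,y\}$, then $W^k_{n,i}$ cuts $B_k(x,r_k)$, by the first pair of inclusions. This happens for at most $m_k$ pairs $(n,i)$. So for all large $n$ we have $\chi_n(x)=\chi_n(y)$, and hence $x\,F_n\,y$.
\end{proof}

Theorem \ref{thm:dim} applies only to the core, and the core changes when a function is added to the family. We deal with this by composing the retractions onto the successive cores.

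\begin{proof}[Proof of Theorem \ref{thm:main}]
List the family as $f_1,f_2,\ldots$, padding with identity maps if it is finite. Let $\rho_n$, $T_n$ and $C_n$ be the path metric, the product and the core of $f_1,\ldots,f_n$. We must show that $E=\bigcup_nE_{\rho_n}$ is hyperfinite. Using Lemma \ref{lem:core}, define
\[
t_n(x)=\min\{t:T_n^t(x)\in C_n\},\qquad p_n(x)=T_n^{t_n(x)}(x).
\]
If $\rho_n(x,y)\leq1$, then $\abs{t_n(x)-t_n(y)}\leq1$, by \eqref{eq:push} and forward invariance of $C_n$. It follows that $p_n$ is $(n+1)$-Lipschitz for $\rho_n$. Put
\[
q_n=p_n\circ\cdots\circ p_1,\qquad\sigma_n(x,y)=\frac{\rho_n(q_n(x),q_n(y))}{(n+1)!}.
\]
The Lipschitz bound and $\rho_{n+1}\leq\rho_n$ give $\sigma_{n+1}\leq\sigma_n$. Since $q_n(x)\,E_{\rho_n}\,x$, we have $E_{\sigma_n}=E_{\rho_n}$. The map $q_n$ takes values in $C_n$, so pulling back the colorings of Theorem \ref{thm:dim} gives $\asdimB(X,\sigma_n)\leq n$.

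Let $F_n$ be as in Theorem \ref{thm:union}. Choose an integer $S_n$ bounding the $\rho_n$-diameters of the sets $q_n([x]_{F_n})$. By \eqref{eq:push}, the set $T_n^{S_n}q_n([x]_{F_n})$ is finite. Let $\theta_n(x)$ be its least element in a fixed Borel linear order. The map $\theta_n$ is Borel and constant on $F_n$-classes, and $\theta_n(x)\,E\,x$. Therefore
\[
x\,E\,y\quad\Longleftrightarrow\quad\theta_n(x)=\theta_n(y)\text{ for all large }n.
\]
So $E$ is the increasing union over $k$ of the smooth relations ``$\theta_n(x)=\theta_n(y)$ for all $n\geq k$''. It is hyperfinite by Theorem \ref{thm:facts}(i).
\end{proof}

\section{Proofs of the corollaries}

A subfamily of a controlled finite family is controlled, with the same witnesses. So in applying Theorem \ref{thm:main} it is enough to check initial segments of the family.

\begin{proof}[Proof of Corollary \ref{cor:cases}]
Fix $d$. In case (i), all balls are finite. Let $\ell(x)$ be the position of $x$ in the finite set $T^{-1}(T(x))$ with respect to a Borel linear order. This is a labeling, since $f_i(x)=f_i(y)$ implies $T(x)=T(y)$. Moreover $\ell_x(k)\leq\abs{B(x,k+2d)}\leq\beta(k+2d)$ for large $k$.

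In case (ii), cover $X$ by open sets $O_0,O_1,\ldots$ on each of which $f_1,\ldots,f_d$ are injective. In particular the functions are countable-to-1. The labeling $\ell(x)=\min\{n:x\in O_n\}$ is bounded on compact sets. Write $X=\bigcup_mK_m$ with $K_m$ compact, and let $\beta_m(k)$ bound $\ell$ on $\bigcup_{\abs a\leq k}\Phi_a(K_m)$. Any $\beta$ that eventually dominates each $\beta_m$ satisfies $\ell_x\leq^*\beta$ for all $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
Hyperfinite relations are Borel bounded by Theorem \ref{thm:facts}(iii). For the converse, Borel boundedness passes to Borel subequivalence relations. So, by Theorem \ref{thm:facts}(iii) again, it suffices to treat finitely many functions $f_1,\ldots,f_d$, generating a Borel bounded relation $E$.

Take any labeling $\ell$, and let $\psi$ witness Borel boundedness for $x\mapsto\ell_x$. The functions $(x,\beta)\mapsto(f_i(x),\beta)$ act on the Borel set
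\[
X'=\{(x,\beta)\in X\times\N^\N:\beta=^*\psi(x)\}.
\]
They are controlled, with labeling $(x,\beta)\mapsto\ell(x)$ and bound $(x,\beta)\mapsto\beta$. By Theorem \ref{thm:main}, they generate a hyperfinite relation $E'$.

Let $\psi_n(x)$ be $\psi(x)$ with its first $n$ values replaced by $0$, and put $E_n=\{(x,y)\in E:\psi_n(x)=\psi_n(y)\}$. The map $x\mapsto(x,\psi_n(x))$ is an isomorphism of $E_n$ with a restriction of $E'$, so $E_n$ is hyperfinite. The $E_n$ increase to $E$, and Theorem \ref{thm:facts}(iii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
Let $\Gamma$ act on $X$. By Theorem \ref{thm:facts}(ii), we may pass to a subgroup of finite index and assume that $\Gamma/N$ is abelian. Let $\gamma_1,\gamma_2,\ldots$ generate $\Gamma$. Let $M$ be the monoid of finitely supported sequences in $\N$, with basis $e_1,e_2,\ldots$.

For $a\in M$, consider the finitely many words in which, for each $i$, the letters $\gamma_i^{\pm1}$ occur at most $2a_i$ times in total. Let $K_a$ be generated by the elements of $N$ that such words represent. It is finite because $N$ is locally finite. Also $K_0$ is trivial, and
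\[
K_a\cup\gamma_iK_a\gamma_i^{-1}\subseteq K_{a+e_i},\qquad
\gamma_i\gamma_j\gamma_i^{-1}\gamma_j^{-1}\in K_{a+e_i+e_j}.
\]
On the standard Borel space $\widetilde X=\{(a,K_ax):a\in M,\ x\in X\}$ define
\[
f_i(a,K_ax)=(a+e_i,K_{a+e_i}\gamma_ix),\qquad g_i(a,K_ax)=(a+e_i,K_{a+e_i}x).
\]
The inclusions above show that these Borel maps are well defined and pairwise commute. On the points with first coordinate $a$, both $f_i$ and $g_i$ are at most $\abs{K_{a+e_i}}$-to-1.

Consider the graph generated by $f_i,g_i$ for $i\leq d$. A ball of radius $k$ about a point with first coordinate $a$ involves only a finite set of first coordinates, determined by $a$ and $k$. So its size is at most some $\beta_a(k)$. Since $M$ is countable, one function eventually dominates every $\beta_a$. By Corollary \ref{cor:cases}(i), the whole family generates a hyperfinite relation $\widetilde E$.

Each $f_i$ and $g_i$ preserves the $\Gamma$-orbit of $x$, and $f_i(0,\{x\})=g_i(0,\{\gamma_ix\})$. Hence $x\mapsto(0,\{x\})$ is an isomorphism of the orbit equivalence relation with a restriction of $\widetilde E$.
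\end{proof}

\end{document}
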